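\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Con}{\mathfrak{Con}^\nu}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Pic}{\operatorname{Pic}^0(C)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Atlases for moduli of logarithmic connections]{Atlases of linear size for moduli of logarithmic connections on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the whole moduli space of rank two logarithmic connections with $n\geq1$ poles on an elliptic curve, with arbitrary exponents, is covered by products of $n$ affine quadrics. At least $n+1$ charts are needed, and $(6+o(1))n$ suffice. In every rank $r$, the analogous atlas exists once $n\geq 2r(r+2)^r$, and its minimal size is again linear in $n$. With at most three poles, the charts can fail to cover in every rank $r\geq3$.
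\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a complex elliptic curve and $D=t_1+\cdots+t_n$ a reduced divisor, $n\geq1$. We study explicit atlases on the moduli space of connections $\nabla\colon E\to E\otimes\Omega^1_C(D)$ of rank $r\geq2$. The following data are fixed:
\begin{itemize}
\item arbitrary exponents $\nu=(\nu_{i,a})\in\C^{nr}$ whose sum is an integer;
\item a rank one logarithmic connection $(L,\zeta)$ with residue $\sum_a\nu_{i,a}$ at $t_i$;
\item rational weights $0<\alpha_{i,1}<\cdots<\alpha_{i,r}<1$, generic in the sense that a proper subbundle can never have the same parabolic slope as $E$.
\end{itemize}
A parabolic connection is a pair $(E,\nabla)$ with determinant $(L,\zeta)$, together with full flags $E|_{t_i}=l_{i,1}\supset\cdots\supset l_{i,r+1}=0$ preserved by the residues, which act on $l_{i,a}/l_{i,a+1}$ by $\nu_{i,a}$. It is $\alpha$-stable if every proper invariant subbundle has smaller parabolic slope. By Inaba \cite[Theorem 2.1]{In}, the moduli space $\Con$ of $\alpha$-stable parabolic connections is smooth and quasi-projective of dimension $r(r-1)n$. For generic $\nu$, flags and weights play no role.

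Let $S_r$ be the quotient of ${\rm GL}_r$ by its diagonal torus. Thus $S_2$ is the complement of the diagonal in $\mathbb P^1\times\mathbb P^1$. Fassarella, Loray and Muniz \cite[Theorem A]{FLM} treat the case $r=2$, assuming that no sum $\nu_{1,a_1}+\cdots+\nu_{n,a_n}$ is an integer and that $\nu_{i,1}-\nu_{i,2}\notin\{0,\pm1\}$. They cover an open subset $\Con_{st}$ by $(3^n+(-1)^n)/2$ copies of $S_2^n$. For odd $n$, this subset misses four copies of $\C^n$.

In Section \ref{sect:con} we define open subsets $U_m\simeq S_r^n$ of $\Con$, which we call \emph{charts}. The chart $U_m$ consists of the connections whose underlying bundle becomes stable when the exponents are shifted by the integer vector $m$. Our main result covers the whole moduli space, removes the conditions on $\nu$, allows any rank, and replaces exponentially many charts by a number of the optimal order.

\begin{thmintro}\label{A}
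Assume that $r=2$ or that $n\geq2r(r+2)^r$. Then, for every $C$, $D$ and $\nu$, the space $\Con$ is covered by finitely many charts $U_m\simeq S_r^n$. The least number $\kappa$ of charts in such a covering satisfies
\[
\binom r2 n+1\ \leq\ \kappa\ \leq\ \bigl(r^3-r+o(1)\bigr)\,n ,
\]
where $o(1)\to0$ as $n\to\infty$ with $r$ fixed, uniformly in the other data. In particular, in rank two,
\[
n+1\leq\kappa\leq(6+o(1))\,n.
\]
The lower bound holds for all $r$ and $n$, and for every covering by affine open subsets.
\end{thmintro}

The two bounds are proved in Section \ref{sect:number}. The upper bound rests on the fact that any given connection lies in almost every chart. This comes from the study of elementary transformations in Section \ref{sect:bun}.

\begin{thmintro}\label{B}
Fix $r$. For large $n$, there is a probability measure on a finite set of charts such that each point of $\Con$ lies outside the random chart with probability $O(n^{-1/r}\log^4n)$.
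\end{thmintro}

In Section \ref{sect:few} we turn to small values of $n$. We finish the proof of Theorem \ref{A} in rank two, and we show that a hypothesis on $n$ is necessary in every higher rank. Call $\nu$ \emph{non-special} if $\nu_{i,a}-\nu_{i,b}\notin\Z$ for $a\neq b$, and $\sum_i\sum_{a\in J_i}\nu_{i,a}\notin\Z$ whenever $0<|J_1|=\cdots=|J_n|<r$.

\begin{thmintro}\label{C}
If $n=1$ and $r\leq3$, then the charts cover $\Con$. On the other hand, let $\nu$ be non-special and assume one of the following:
\begin{enumerate}
\item $n=1$ and $r\geq4$;
\item $n\in\{2,3\}$, $r\geq3$, and $2t_i\sim2t_j$ for all $i,j$.
\end{enumerate}
Then $\Con$ contains a connection whose restriction to $C\setminus D$ has no logarithmic extension with stable underlying bundle. In particular, the charts do not cover $\Con$.
\end{thmintro}

We do not determine the exact value of $\kappa$. Nor do we know whether the charts always cover when $r\geq3$ and $4\leq n<2r(r+2)^r$.

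The rank two moduli spaces with one and two poles were described in \cite{Lo} and \cite{FL}, and shifts of exponents for rank two elliptic systems were computed in \cite{KMS}. Finding a chart through a given point is a form of the Riemann--Hilbert problem. On $\mathbb P^1$, an irreducible connection has a logarithmic model on the trivial bundle, by Bolibruch and Kostov (see \cite{AB}). Esnault and Viehweg \cite{EV}, following Gabber, obtained a \emph{semistable} model of degree zero in any genus. We borrow from them Lemma \ref{lem:EV}, the slope estimate in Lemma \ref{lem:deep}, and the idea of first moving resonant exponents far apart. Theorem \ref{C} shows that stable models need not exist. Our treatment of weights follows Simpson's filtered local systems \cite{Si}, and the degree count in Section \ref{sect:number} is in the spirit of Heintz and Schnorr \cite{HS}. For earlier results on the non-affineness of moduli of logarithmic connections, see \cite{BIKS}.

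\begin{remark}[Notation and convention]
Implied constants depend only on $r$. A proper subbundle is nonzero. We write $\mu_{\max}$ and $\mu_{\min}$ for the extreme Harder--Narasimhan (HN) slopes. We freely use the following results of Atiyah \cite{At}. For coprime rank and degree, there is exactly one stable bundle on $C$ with given determinant, and $E$ is stable if and only if $H^0(\mathfrak{sl}(E))=0$. A semistable bundle of degree zero is a direct sum of iterated self-extensions of line bundles in $\Pic$. Consequently, every nonzero bundle of degree $\leq0$ has a nonzero morphism to some $\xi\in\Pic$.
\end{remark}

\section{Elementary transformations of vector bundles}\label{sect:bun}

Let $E$ be a bundle of rank $r$. At each $t_i$, fix a local coordinate $z_i$ and a basis $e_{i,1},\dots,e_{i,r}$ of the completed stalk. For $m\in\Z^{nr}$, let $E_m$ be the bundle which agrees with $E$ outside $D$ and has basis $z_i^{-m_{i,a}}e_{i,a}$ at $t_i$. The values of these bases in the fibers are the $nr$ \emph{marked vectors} of $E_m$. The dual bases consist of the \emph{marked forms}.

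Increasing $m_{i,a}$ by one is the elementary transformation that we call \emph{raising} along the corresponding vector $v$. Decreasing it by one is \emph{lowering} along the corresponding form $\varphi$. We identify subbundles $W$ of the various $E_m$ through their generic fibers. Then:
\begin{itemize}
\item If $v\in W$, raising raises $W$ and keeps $E/W$. Otherwise it keeps $W$ and raises $E/W$.
\item If $\varphi|_W\neq0$, lowering lowers $W$ and keeps $E/W$. Otherwise it keeps $W$ and lowers $E/W$.
\item A morphism from $E$ to a line bundle extends to the raised bundle if and only if it kills $v$.
\end{itemize}

Put $\|m\|=\max_{i,a,b}|m_{i,a}-m_{i,b}|$. Twisting by $\OO_C(t_1)$ does not change $\|m\|$. Set $\rho=16r^3n$.

\begin{definition}
The bundle $E$, with its bases, is \emph{balanced} if $\mu_{\max}(E_m)-\mu_{\min}(E_m)\leq rn$ whenever $\|m\|\leq\rho$.
\end{definition}

\begin{lemma}\label{lem:EV}
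Let $F$ be a bundle and $c\in\Z$. If $\mu_{\max}(F)\leq c$ and $\mu(F)<c$, then every spanning set of a fiber contains a vector along which raising preserves $\mu_{\max}\leq c$. The dual statement holds for forms, lowering and $\mu_{\min}\geq c$.
\end{lemma}

\begin{proof}
Take a vector outside the largest subbundle of slope $c$ (taken to be zero if there is none). Only subbundles of slope $<c$ gain degree, and they gain one.
\end{proof}

Call a bundle $F$ of rank $r$ and degree $\leq1$ \emph{good} if $h^0(F\otimes\xi)\leq1$ for all $\xi\in\Pic$ and, in case $\deg F\leq0$, $h^0(F\otimes\xi)=0$ for some $\xi$. Any bundle with $\mu_{\max}<0$ is good.

\begin{lemma}\label{lem:good}
A good bundle of degree one is stable. If $F$ is good of degree $\leq0$, there is a nonempty set of at most $r+1$ nonzero morphisms from $F$ to line bundles of degree zero, such that raising $F$ along any vector killed by none of them gives a good bundle.
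\end{lemma}

\begin{proof}
In degree one, $h^1(F\otimes\xi)=0$ for all $\xi$. By Serre duality, every quotient bundle of $F$ has positive degree, so $F$ is stable.

Let $\deg F\leq0$. Then $\mu_{\max}(F)\leq0$, so at most $r$ elements $\xi$ have $h^0(F\otimes\xi)=1$, and at least one does if $\deg F=0$. Let $\Sigma$ consist of these elements and, if $\deg F<0$, of one further element. For $\xi\in\Sigma$ we have $h^1(F\otimes\xi)>0$, so we can choose a nonzero $\psi_\xi\colon F\to\xi^{-1}$. Raise $F$ along a vector killed by no $\psi_\xi$. For $\xi\in\Sigma$, $h^1$ drops and $h^0$ is unchanged. For $\xi\notin\Sigma$, $h^0$ goes from $0$ to at most $1$.
\end{proof}

\subsection{Existence of a stable transform}

\begin{thm}\label{thm:exist}
If $E$ is balanced and $n\geq2r(r+2)^r$, then some $E_m$ with $\|m\|\leq\rho$ is stable of degree one.
\end{thm}

\begin{proof}
Put $s_k=2r(r+2)^k$ and $G_k=(s_k-s_{k-1})/k$. A \emph{$k$-gap} of a bundle $E'$ is a subbundle $W$ of rank $k$ with $\mu_{\min}(W)\geq\mu_{\max}(E'/W)+G_k$. We regard $W=E'$ as an $r$-gap.

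We first record an inequality. Suppose that $E'$ has no $a$-gap with $a<k$. Suppose also that $W\subset E'$ has rank $k$ and that $E'/W$ is zero or semistable of slope $1$. Let $\lambda_1\geq\cdots\geq\lambda_k$ be the HN slopes of $W$, with multiplicities. Then $\lambda_a\leq\max(\lambda_{a+1},1)+G_a$ for $a<k$, since otherwise the HN step of $W$ of rank $a$ would be an $a$-gap. As $\sum_{a<k}aG_a=s_{k-1}-2r$, summing gives
\begin{equation}\label{eq:gap}
\deg E'+r\leq\lambda_k+(k-1)\max(\lambda_k,1)-k+s_{k-1}.
\end{equation}

Start from a transform with a $k$-gap $W$. We shall find, at distance at most $2r^2n+1$ from it, either a stable bundle of degree one or a bundle with an $a$-gap, $a<k$. After at most $r$ repetitions this proves the theorem. So assume that none of the bundles below has an $a$-gap with $a<k$.

\emph{Step 1.} Lower along marked forms vanishing on $W$ as long as there are any. This preserves the gap and increases $\mu(W)-\mu(E_m)\geq0$ by $1/r$ each time, so it stops after at most $r^2n$ moves. Twist so that $G_k<\mu_{\min}(W)\leq G_k+1$. If $k<r$, the quotient $Q$ by $W$ has $\mu_{\max}(Q)\leq1$ and $\mu(Q)\geq1-rn$. By Lemma \ref{lem:EV}, at most $r^2n$ raisings at $t_n$ make $Q$ semistable of slope $1$ without changing $W$.

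Call the result $E'$ and put $d=\deg E'+r$. From $\mu_{\min}(W)>G_k$ and \eqref{eq:gap} we get
\[
(r+1)s_{k-1}\leq d\leq s_k .
\]
Thus $d\leq n$, and $d<n$ if $k<r$. Hence no marked form at $t_1,\dots,t_d$ vanishes on $W$.

\emph{Step 2.} By Lemma \ref{lem:EV}, we can lower $E'$ once at each of $t_1,\dots,t_d$ while keeping $\mu_{\min}\geq-1$. The result $F$ is semistable of slope $-1$. Let $v_j$ be the marked vector which undoes the lowering at $t_j$, and let $F^I$ be obtained by raising $F$ along the $v_j$, $j\in I$. Every $F^I$ has quotient $F^I/W=Q$.

Let $\psi\colon F\to\xi$ be nonzero, with $\xi\in\Pic$, and let $I=\{j\mid\psi(v_j)=0\}$. Then $\psi$ extends to $F^I$ and does not factor through $Q$. So $W\subset F^I$ has $\mu_{\min}\leq0$, and \eqref{eq:gap} gives $|I|<s_{k-1}$.

\emph{Step 3.} The bundle $F$ is good. Suppose that $F^I$ is good of degree $\leq0$. Each morphism given by Lemma \ref{lem:good} kills the $v_j$ with $j\in I$, and kills fewer than $s_{k-1}$ of the $v_j$ in all. As $d\geq(r+1)s_{k-1}$, some $v_j$ is killed by none of them. Then $j\notin I$ and $F^{I\cup\{j\}}$ is good. Continuing, we reach a stable bundle of degree one.
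\end{proof}

\subsection{Random transforms}
Put $R=2r(r^2+2)$, so that $4R+4\leq\rho$.

\begin{thm}\label{thm:random}
For large $n$ there is a random vector $m\in\Z^{nr}$, taking finitely many values and with law depending only on $r$, $n$ and $\deg E$, with the following properties. One always has $\|m\|\leq2R+1$ and $\deg E_m=1$. If $E$ is balanced, then $E_m$ is stable with probability $1-O(n^{-1/r}\log^4n)$.
\end{thm}

For the rest of this section $E$ is balanced and $n$ is large. For a subbundle $W$ of rank $k$, set
\[
\sigma_W(m)=\deg(W\subset E_m)-\tfrac kr\deg E_m .
\]
Let $o_{i,J}$, $|J|=k$, be the orders at $t_i$ of the Pl\"ucker coordinates of a local generator of $\det W\subset\bigwedge^kE$. Writing $m_i=(m_{i,a})_a$, we have
\[
\sigma_W(m)=\sigma_W(0)+\sum_i\sigma_{W,i}(m_i),\qquad
\sigma_{W,i}(x)=\min_J\Bigl(o_{i,J}+\sum_{a\in J}x_a\Bigr)-\frac kr\sum_ax_a .
\]
For two subbundles, $W\cap W'$ and $W+W'$ denote the subbundles with the corresponding generic fibers. If $T$ is the torsion cokernel of $W\oplus W'\to W+W'$, then
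\begin{equation}\label{eq:super}
\sigma_W+\sigma_{W'}=\sigma_{W\cap W'}+\sigma_{W+W'}-\operatorname{length}T ,
\end{equation}
and $W|_t\cap W'|_t=(W\cap W')|_t$ outside the support of $T$.

Let $m$ be uniformly distributed in $\Omega=\{-R,\dots,R\}^{nr}$, and put $\ell=\log^2n$. Form $m'$ from $m$ by resampling each $m_i$, independently, with probability $\ell/n$. The pairs $(m,m')$ and $(m',m)$ have the same law. Call an event \emph{negligible} if its probability is $O(n^{-j})$ for every $j$. Outside a negligible event, at most $2\ell$ poles are resampled. In that case, for every $W$, both $\sigma_W$ and the number of marked vectors in $W$ change by at most
\[
K=4rR\ell .
\]

The following lemma is the main tool. A subbundle of large degree tends to lose degree under resampling, and by symmetry it cannot do so in both directions.

\begin{lemma}\label{lem:list}
Assign to each $m\in\Omega$ a set $\mathcal L(m)$ of at most $n^{O(1)}$ proper subbundles, all satisfying $\sigma_W(m)\geq-n$. Then the event $\mathcal L(m)\cap\mathcal L(m')\neq\emptyset$ is negligible.
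\end{lemma}

\begin{proof}
Let $W$ be proper. As a function of $x_1$, $\sigma_{W,i}(x)$ is concave with increments $1-k/r$ or $-k/r$, both of absolute value at least $1/r$. So its mean on $\{-R,\dots,R\}^r$ lies at least $R/2r=r^2+2$ below its maximum. Since $E$ is balanced, $\max_\Omega\sigma_W\leq r^2n$. Hence the mean of $\sigma_W$ on $\Omega$ is at most $-2n$.

Fix $m$ and $W\in\mathcal L(m)$. Then $\sigma_W(m')-\sigma_W(m)$ is a sum of $n$ independent variables of size $O(1)$. Its expectation is at most $-\ell$ and its variance is $O(\ell)$. By Bernstein's inequality, it is nonnegative with probability at most $e^{-c\ell}$, where $c=c(r)>0$. So the event that some $W\in\mathcal L(m)$ has $\sigma_W(m')\geq\sigma_W(m)$ is negligible. So is the event with $m$ and $m'$ exchanged. A common member of the two lists realizes one of these events.
\end{proof}

\begin{lemma}\label{lem:H}
Put $H=4r^2K$. Outside a negligible event, $\sigma_W(m)\leq H$ for all $W$.
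\end{lemma}

\begin{proof}
Let $\mathcal L(m)$ consist of the proper HN steps of $E_m$. These are the $W$ for which $\mu_{\min}(W)-\mu_{\max}(E_m/W)$ is positive. If all the numbers $\sigma$ change by at most $K$, this difference changes by at most $4K$. By Lemma \ref{lem:list}, outside a negligible event consecutive HN slopes of $E_m$ differ by at most $4K$. This gives the bound.
\end{proof}

\begin{lemma}\label{lem:GP}
Put $\eta=(\ell^2/n)^{1/r}$. Fix $k<r$ and a constant $A\geq0$. Outside a negligible event, every subbundle of $E_m$ of rank $\leq k$ with $\sigma_W(m)\geq-AH$ contains at most $4rk\eta n$ marked vectors.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $A$ at once. The case $k=0$ is trivial. Put $A_j=(r-j+1)(A+2)$ and $A'=r(A_1+1)$. Call $m$ \emph{typical} if it satisfies the conclusion of Lemma \ref{lem:H} and the present assertion for $(k-1,A')$. Set $\mathcal L(m)=\emptyset$ if $m$ is not typical.

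For typical $m$, perform the following for $j=1,\dots,r-1$ in turn. As long as some subbundle $F$ of rank $j$ with $\sigma_F\geq-A_jH$ contains at least $\eta^{r-j}n$ marked vectors not yet removed, select such an $F$ and remove the set $P_F$ of these vectors. At most $rn$ subbundles are selected. Let $\mathcal L(m)$ consist of the proper subbundles which are sums of selected ones. Each is a sum of at most $r$ of them. So $|\mathcal L(m)|\leq n^{O(1)}$, and by \eqref{eq:super} each member has $\sigma\geq-A'H\geq-n$.

Let $W$ have rank $k$ and $\sigma_W\geq-(A+1)H$. Let $F\not\subset W$ be selected, of rank $j$. By \eqref{eq:super}, $\sigma_{W\cap F}\geq-A_{j-1}H$. As $W\cap F$ has rank $<j$ and the earlier stages were exhausted, it contains at most $\eta^{r-j+1}n\leq\eta|P_F|$ vectors of $P_F$. Again by \eqref{eq:super}, there are only $O(H)$ points where $W|_t\cap F|_t\neq(W\cap F)|_t$. They carry at most $\ell^2=\eta^rn\leq\eta|P_F|$ marked vectors. So $W$ contains at most $2\eta|P_F|$ vectors of $P_F$. It also contains at most $\eta n$ vectors which were never removed.

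Therefore all but $(2r+1)\eta n$ of the marked vectors in $W$ lie in the sum $W_0$ of the selected subbundles contained in $W$. If $W_0\neq W$, then $W_0$ contains at most $4r(k-1)\eta n$ marked vectors, because $m$ is typical. Since $K=o(\eta n)$, we conclude that if $W$ contains at least $4rk\eta n-K$ marked vectors, then $W=W_0\in\mathcal L(m)$.

Now suppose that $m$ and $m'$ are typical and that at most $2\ell$ poles are resampled. A subbundle of rank $k$ violating the assertion at $m$ then belongs to both $\mathcal L(m)$ and $\mathcal L(m')$. Lemma \ref{lem:list} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Choose $m\in\Omega$ uniformly. Twist $E_m$ at $t_1$ to get a bundle $F$ with $-H-1\leq\mu(F)<-H$. Put $d=1-\deg F=O(\ell)$. Choose $d$ distinct poles successively and uniformly at random, and raise along the first marked vector at each of them. This defines the random vector of the statement.

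Outside a negligible event, Lemma \ref{lem:H} gives $\mu_{\max}(F)<0$, so $F$ is good. The kernel of a nonzero morphism from $F$ to a line bundle of degree zero has rank $r-1$ and $\sigma\geq\mu(F)\geq-2H$. By Lemma \ref{lem:GP}, outside a negligible event each such morphism kills $O(\eta n)$ marked vectors. By Lemma \ref{lem:good}, each of the $d$ raisings then preserves goodness with probability $1-O(\eta)$. The total probability of failure is $O(\ell\eta)=O(n^{-1/r}\log^4n)$.
\end{proof}

\section{Logarithmic connections}\label{sect:con}

\subsection{Shifting the exponents}
Consider in $\mathbb R^{nr}$ the linear hyperplanes
\[
x_{i,a}=x_{i,b}\quad(a\neq b),\qquad\qquad
\frac1k\sum_i\sum_{a\in J_i}x_{i,a}=\frac1r\sum_{i,a}x_{i,a}\quad(|J_i|=k,\ 0<k<r).
\]
Put $\beta=\re\nu-\alpha$. After a small change of $\alpha$, which does not affect $\Con$, the point $\beta$ lies in an open chamber $\mathfrak C$ of this arrangement. We call $m\in\Z^{nr}$ \emph{admissible} if $\re\nu-m\in\mathfrak C$. Put $L_m=L(\sum_{i,a}m_{i,a}t_i)$. A logarithmic connection is \emph{slope-stable} if every proper invariant subbundle has smaller slope.

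\begin{prop}\label{prop:shift}
Let $m$ be admissible. There is a bijection $(E,\nabla,l)\mapsto(E_m,\nabla)$, compatible with families in both directions, between $\alpha$-stable parabolic connections and slope-stable logarithmic connections with residual eigenvalues $\nu-m$ and determinant $(L_m,\zeta)$. The bundle $E_m$ is obtained as in Section \ref{sect:bun}, from bases which do not depend on $m$.
\end{prop}

\begin{proof}
We work at one pole and drop the index $i$. Let $\theta=\nabla_{z\,d/dz}$ act on the completed stalk $\widehat E$. Write $b\prec a$ if $\nu_a-\nu_b\in\Z$ and $\beta_b<\beta_a$. This means that $\nu_a-\nu_b$ is a positive integer, or that $\nu_a=\nu_b$ and $b>a$.

A \emph{Levelt basis} is a basis of $\widehat E$ such that $e_a$ is a generalized $\nu_a$-eigenvector of $\theta$ and $e_a,\dots,e_r$ span $l_a$ modulo $z$. One obtains it by choosing such a basis modulo $z$ and lifting it through the generalized eigenspaces of the quotients $\widehat E/z^j\widehat E$. The generalized $\lambda$-eigenspace of $\widehat E$ is spanned by the $z^{\lambda-\nu_b}e_b$ with $\lambda-\nu_b\in\Z_{\geq0}$. Hence the operator $\theta$, and any other Levelt basis $\tilde e$, have the form
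\begin{equation}\label{eq:levelt}
\theta e_a=\nu_ae_a+\sum_{b\prec a}c_{ab}z^{\nu_a-\nu_b}e_b,\qquad
\tilde e_a=\sum_{b\preceq a}g_{ab}z^{\nu_a-\nu_b}e_b,
\end{equation}
with constants $c_{ab},g_{ab}$.

Put $\nu'=\nu-m$ and $e'_a=z^{-m_a}e_a$. By admissibility the $\nu'_a$ are distinct, and $b\prec a$ if and only if $\nu'_a-\nu'_b$ is a positive integer. The substitution turns \eqref{eq:levelt} into the same formulas for $(e',\nu')$. These are the formulas for Levelt bases of a logarithmic connection with eigenvalues $\nu'$. So $E_m$ does not depend on the Levelt basis, $\nabla$ is logarithmic on it with diagonal residue in the basis $e'$, and the construction can be reversed. It works in families, because only a finite jet of the basis matters and the projections to the generalized eigenspaces of $\widehat E/z^j\widehat E$ are fixed polynomials in $\theta$.

Let $W$ be an invariant subbundle. We can choose the Levelt basis at $t_i$ so that a subset of it, indexed by $J_i$, is a basis of $W$. By the residue theorem, the parabolic degree of $W\subset E$ is $-\sum_i\sum_{a\in J_i}\beta_{i,a}$, and the degree of $W\subset E_m$ is $-\sum_i\sum_{a\in J_i}\re\nu'_{i,a}$. Since $\beta$ and $\re\nu'$ lie in the same chamber, the two stability conditions agree.
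\end{proof}

\begin{lemma}\label{lem:deep}
There is $m^0\in\Z^{nr}$ such that $m^0+m$ is admissible whenever $\|m\|\leq\rho$. For every point of $\Con$, the bundle $E_{m^0}$ with its Levelt bases is then balanced.
\end{lemma}

\begin{proof}
The chamber $\mathfrak C$ is an open cone, invariant under adding a constant to all the coordinates at one pole. So it suffices to take $\re\nu-m^0$ at bounded distance from a large multiple of $\beta$.

For admissible $m$, a proper HN step $W$ of $E_m$ is not invariant. Hence $\nabla$ induces a nonzero linear map $W\to(E_m/W)\otimes\Omega_C^1(D)$. Consecutive HN slopes thus differ by at most $n$.
\end{proof}

\subsection{The charts}

\begin{definition}
For admissible $m$ with $\deg L_m$ prime to $r$, the \emph{chart} $U_m\subset\Con$ is the locus where the bundle $E_m$ is stable. We denote its complement by $\Theta_m$.
\end{definition}

The next proposition extends \cite[Theorem 3.3]{FLM}, with essentially the same proof.

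\begin{prop}\label{prop:chart}
The chart $U_m$ is open and isomorphic to $S_r^n$. The set $\Theta_m$ is locally the zero set of one function.
\end{prop}

\begin{proof}
The set $\Theta_m$ is defined by $H^0(\mathfrak{sl}(E_m))\neq0$. As $\chi(\mathfrak{sl}(E_m))=0$, this is locally the vanishing of a determinant.

Let $F$ be the stable bundle of rank $r$ and determinant $L_m$. Both cohomology groups of $\mathfrak{sl}(F)$ vanish. Hence $F$ has logarithmic connections with trace $\zeta$, and the residue map identifies them with the $n$-tuples of endomorphisms of the fibers $F|_{t_i}$ having the prescribed traces. Prescribing the distinct eigenvalues $\nu-m$ cuts out a product of $n$ conjugacy classes, each isomorphic to $S_r$. All these connections are slope-stable, and they are pairwise non-isomorphic because $F$ is simple.

Proposition \ref{prop:shift} thus gives an injective morphism $S_r^n\to\Con$ with image $U_m$. Both spaces are smooth of dimension $r(r-1)n$, so it is an open immersion.
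\end{proof}

Applying Theorem \ref{thm:random} to $E_{m^0}$ now proves Theorem \ref{B}. Likewise, Theorem \ref{thm:exist} shows that the charts cover $\Con$ when $n\geq2r(r+2)^r$. Finitely many suffice, by quasi-compactness.

\section{The number of charts}\label{sect:number}

\subsection{The upper bound}
We first bound the degrees of the sets $\Theta_m$. The degree of a locally closed subvariety of affine space means the degree of its closure.

\begin{lemma}\label{lem:param}
There exist a locally closed subset $X$ of an affine space and a surjective morphism $\pi\colon X\to\Con$ with the following properties. The degrees of the components of $X$ have sum $e^{O(n)}$. For each chart $U_m$ with $\|m-m^0\|\leq2R+1$, the set $\pi^{-1}(\Theta_m)$ is cut out in $X$ by polynomials of degree $O(n)$.
\end{lemma}

\begin{proof}
After a twist we may assume that $rn+1<\mu(E_{m^0})\leq rn+2$. Put $N=L_{m^0}$ and $q=\deg N+1=O(n)$. By Lemma \ref{lem:deep}, $\mu_{\min}(E_{m^0})>1$. So $E_{m^0}$ is globally generated, and is therefore an extension of $N$ by $\OO_C^{r-1}$.

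Fix $t_0\notin D$. Since $H^1(N^{-1}(qt_0))=0$, the extension class is represented by a vector $u$ of polar parts of order $\leq q$ at $t_0$. Thus $E_{m^0}$ is obtained from $F=\OO_C^{r-1}\oplus N$ by applying $g_0=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ to the stalk at $t_0$. The connection takes the form
\[
\nabla=(d\oplus\zeta)+\Phi,\qquad \Phi\in H^0\bigl(\mathfrak{sl}(F)\otimes\Omega^1_C(D+(2q+1)t_0)\bigr).
\]
Fix local frames of $F$. For $i\geq1$, take as further variables two matrices $g_i,g_i'$ of polynomials modulo $z_i^{4R+4}$. Impose that $g_0^{-1}\nabla g_0$ be regular at $t_0$, and that
\[
g_ig_i'\equiv1,\qquad \theta g_i\equiv g_i\operatorname{diag}(\nu_{i,a}-m^0_{i,a})\pmod{z_i^{4R+4}} .
\]
The eigenvalues $\nu_{i,a}-m^0_{i,a}$ at a pole differ by more than $\rho\geq4R+4$. So the last equation says exactly that the columns of $g_i$ form the jet of a Levelt basis.

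These are equations of degree $\leq3$ in $O(n)$ variables. By B\'ezout's inequality, the components of their zero set have total degree $3^{O(n)}$. Let $X$ be the open subset where the connection is slope-stable. Proposition \ref{prop:shift} gives the surjective morphism $\pi$.

Finally, let $h_i=\operatorname{diag}(z_i^{m_{i,a}-m^0_{i,a}})$. A traceless endomorphism of $E_m$ is a section $\phi$ of $\mathfrak{sl}(F)((2R+1)D+2qt_0)$ such that $g_0^{-1}\phi g_0$ and all the $h_ig_i'\phi g_ih_i^{-1}$ are regular. This is a linear system in $O(n)$ unknowns, whose coefficients have degree $\leq2$ in our variables. Its maximal minors cut out $\pi^{-1}(\Theta_m)$.
\end{proof}

\begin{thm}
For fixed $r$ and $n\to\infty$, the space $\Con$ is covered by $(r^3-r+o(1))n$ charts.
\end{thm}

\begin{proof}
Let $\varepsilon=n^{-1/r+o(1)}$ be the bound in Theorem \ref{B}, and let $\delta=O(n)$ be the degree bound in Lemma \ref{lem:param}. Give an irreducible closed subset $Z\subset X$ the weight
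\[
w(Z)=\deg Z\cdot(\delta/\varepsilon)^{\dim\overline{\pi(Z)}}\geq1 .
\]
We choose charts one at a time. We keep a finite collection of such subsets $Z$, whose union is the preimage of the locus not yet covered. Initially it consists of the components of $X$, and its total weight is at most $e^{O(n)}(\delta/\varepsilon)^{r(r-1)n}$. When $U_m$ is chosen, each $Z$ is replaced by the components of $Z\cap\pi^{-1}(\Theta_m)$.

Take for $U_m$ the random chart of Theorem \ref{B}. A given $Z$ is contained in $\pi^{-1}(\Theta_m)$ with probability at most $\varepsilon$. If it is not contained in it, the new components have codimension one in $Z$, by Proposition \ref{prop:chart}. They are therefore components of a section of $Z$ by one hypersurface of degree $\leq\delta$, and their total degree is at most $\delta\deg Z$. Their images have smaller dimension than that of $Z$, so their total weight is at most $\varepsilon w(Z)$.

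The expected total weight is thus multiplied by at most $2\varepsilon$, and some chart does at least as well. The collection is empty once its weight is less than $1$. This takes at most
\[
1+\frac{O(n)+r(r-1)n\log(\delta/\varepsilon)}{\log(1/2\varepsilon)}\leq\bigl(r+1+o(1)\bigr)\,r(r-1)n
\]
steps.
\end{proof}

\subsection{The lower bound}
We produce a complete subvariety after reduction modulo $p$, using the well-known parabolic form of Cartier descent.

\begin{thm}
Put $N=\binom r2n$. For all $r\geq2$, $n\geq1$ and $\nu$, the space $\Con$ is not a union of $N$ affine open subsets.
\end{thm}

\begin{proof}
Suppose it is. Spread out the data, the separated scheme $\Con$ and its affine covering over a finitely generated subring $A\subset\C$. The stack of $\alpha$-stable parabolic connections is of finite type over $A$. So, after enlarging $A$, its morphism to $\Con$ also spreads out, and remains injective on isomorphism classes in every geometric fiber.

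The ring $A$ maps to a number field, hence onto $\mathbb F_p$ for some prime $p>r$. Let $M$ be the resulting model of $\Con$ over $\overline{\mathbb F}_p$; we now work over this field. Represent $\nu_{i,a}\in\mathbb F_p$ by an integer $-p<n_{i,a}\leq0$, and put
\[
w_{i,a}=(\alpha_{i,a}-n_{i,a})/p\in(0,1).
\]
These numbers are distinct at each pole. Let $f\colon C\to C'$ be the relative Frobenius. Fix a line bundle $L'$ on $C'$ of degree $(\deg L+\sum n_{i,a})/p$, which is an integer by the Fuchs relation. Let $P$ be the moduli space of semistable parabolic bundles of rank $r$ on $C'$, with determinant $L'$ and weights $w$. It is projective \cite{MS,MY,Yo}. The weights $w$ are generic because the weights $\alpha$ are, so semistability implies stability.

The space $P$ is nonempty. Indeed, in the stack of parabolic bundles, the HN stratum with graded pieces $G_1,G_2,\dots$ has codimension $-\sum_{j<k}\chi(\mathcal Par\mathcal Hom(G_j,G_k))$. Each of these sheaves has negative degree, so in genus one the codimension of an unstable stratum is positive. A twist then adjusts the determinant. Hence $\dim P=N$.

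Let $E'\in P$. At each pole, choose a basis $\epsilon_a$ adapted to the flag, with $\epsilon_a$ of weight $w_a$. Modify $f^*E'$ by taking $e_a=z^{n_a}f^*\epsilon_a$ as a basis, and call the result $E$. Give $e_a$ the weight $\alpha_a=n_a+pw_a$. The valuation
\[
\textstyle\sum c_ae_a\longmapsto\min_a(\operatorname{ord}c_a+\alpha_a)
\]
is the pullback of the valuation defined in the same way by $E'$. So $E$ and its flags do not depend on the chosen bases, and the construction works in families.

The canonical connection of $f^*E'$ satisfies $\theta e_a=n_ae_a$. It thus makes $E$ a parabolic connection with exponents $\nu$. By Cartier descent, its invariant subbundles correspond to the subbundles of $E'$, and parabolic degrees are multiplied by $p$. So it is $\alpha$-stable. Its determinant differs from $(L,\zeta)$ by a fixed regular connection of degree zero, which has an $r$-th root since $p>r$. Twisting by this root, we get a morphism $P\to M$.

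This morphism is injective, since $E'$ is recovered from the horizontal rational sections and their valuations. It is therefore finite, and $P$ is covered by $N$ affine open subsets. But a projective scheme of dimension $N$ carries a coherent sheaf with $H^N\neq0$, a contradiction.
\end{proof}

\section{Connections with few poles}\label{sect:few}

In the next two proofs we start from $E_{m^0}$ and make fewer than $\rho$ moves, apart from twists. So all the transforms that occur are admissible.

\subsection{Rank two}
The following proposition completes the proof of Theorem \ref{A}.

\begin{prop}
If $r=2$, the charts cover $\Con$ for every $n\geq1$.
\end{prop}

\begin{proof}
Suppose that a connection lies in no chart. Take a transform of odd degree and its destabilizing line subbundle $W$. Lower along marked forms vanishing on $W$ as long as there are any. Let $Q$ be the quotient by $W$ and put $N=W\otimes Q^{-1}$. Each move increases $h=\deg N\geq1$. As $W$ is not invariant, $N^{-1}(D)$ has a nonzero section. So $h\leq n$, and the process stops. Now no marked form vanishes on $W$.

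At a given pole we can always lower along a marked form which is nonzero on $W$. So for every effective divisor $Z$ of degree $h$ supported on $D$, some transform $E^Z$ is an extension of $Q$ by $W(-Z)$. It is semistable. Lowering $E^Z$ along any marked form gives an unstable bundle. Hence every marked form of $E^Z$ vanishes on a line subbundle of degree $\deg Q$. Note that $E^Z$ is the direct sum of any two distinct subbundles of this degree.

Suppose that some $t_i$ is outside the support of $Z$. The two marked forms at $t_i$ give two such subbundles, distinct from each other and from $W(-Z)$. All three are then isomorphic to $Q$, so $N\simeq\OO_C(Z)$.

If $n\geq3$, the choices $Z=ht_1$ and $Z=(h-1)t_1+t_2$ give $t_1\sim t_2$, which is absurd. If $n=2$, we get $N\simeq\OO_C(ht_1)\simeq\OO_C(ht_2)$. This forces $h=2$, hence $N\simeq\OO_C(D)$, and again $t_1\sim t_2$.

If $n=1$, then $N\simeq\OO_C(t_1)$. The two marked forms of $E^{t_1}$ give two distinct subbundles, so the extension splits and $E^{t_1}\simeq Q\oplus Q$. The traceless part of $\nabla$ is then a matrix of $1$-forms with at most one simple pole, so it is holomorphic. This contradicts the fact that the residue has distinct eigenvalues.
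\end{proof}

\subsection{Rank three with one pole}

\begin{prop}
If $r=3$ and $n=1$, the charts cover $\Con$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:EV}, a given connection has a transform $E$ which is semistable of degree zero. In the marked basis, the residue is diagonal. Its eigenvalues $\lambda_a$ have sum zero, so they are nonzero by admissibility.

Let $\xi\in\Pic$, and let $s\colon\xi\to E$ and $\psi\colon E\to\xi$ have coordinates $s_a$ and $\psi_a$ at $t_1$. Give $\xi$ a holomorphic connection. The residue theorem for the $1$-form $\psi(\nabla s)$ yields
\begin{equation}\label{eq:res}
\lambda_1\psi_1s_1+\lambda_2\psi_2s_2+\lambda_3\psi_3s_3=0 .
\end{equation}
The spaces ${\rm Hom}(\xi,E)$ and ${\rm Hom}(E,\xi)$ have the same dimension and inject into the fibers. By \eqref{eq:res}, this dimension is at most one. So the indecomposable summands of $E$ correspond to distinct $\xi$, and each carries morphisms $s^\xi,\psi^\xi$, unique up to scalars. We have $\psi^\xi s^{\xi'}\neq0$ exactly when $\xi=\xi'$ and the summand has rank one. In that case, \eqref{eq:res} shows that at least two of the products $\psi^\xi_as^\xi_a$ are nonzero.

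Suppose that no single raising or lowering of $E$ is stable. Then each of the three coordinates vanishes for some $\psi^\xi$, and also for some $s^\xi$. This is impossible if there is only one summand.

Suppose there are two summands, of ranks one and two, corresponding to $\xi$ and $\xi'$. We may assume $\psi^\xi_as^\xi_a\neq0$ for $a=1,2$. Then $\psi^{\xi'}$ and $s^{\xi'}$ are both supported on the third coordinate. So $\psi^{\xi'}s^{\xi'}\neq0$, a contradiction.

If there are three summands, we can order them so that the matrix $(\psi^\xi_a)$ has zero diagonal and no other zero entry. All its $2\times2$ minors are then nonzero. The $s^\xi$ are proportional to the columns of its inverse, so they have no zero coordinate, again a contradiction.
\end{proof}

\subsection{Connections outside every chart}

\begin{proof}[End of the proof of Theorem \ref{C}]
In cases (1) and (2), $D$ is contained in the fixed locus $\{w_0,\dots,w_3\}$ of an elliptic involution $\iota$. Number it so that $t_i=w_{i-1}$.

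Choose square roots of the numbers $\exp(-2\pi\sqrt{-1}\,\nu_{i,a})$. Their product is $\pm1$, and we can prescribe the sign. We claim that there are matrices with $A_0A_1A_2A_3=1$ such that the eigenvalues of $A_{i-1}$ are the square roots chosen at $t_i$, such that $A_j^2=1$ for $j\geq n$, and such that
\begin{equation}\label{eq:trace}
\sum_{j\geq n}(\tr A_j)^2>4 .
\end{equation}

For $n=3$, take $A_3=1$. Sourour's theorem \cite{So} says that a nonscalar invertible matrix is a product of two matrices with any prescribed spectra compatible with its determinant. This provides $A_0,A_1,A_2$.

For $n\leq2$, we use Levelt's construction of hypergeometric groups (see \cite{BH}). If $P$ and $B$ are companion matrices with $\det B=-\det P\neq0$, then $P^{-1}B-1$ has rank one. So $P^{-1}B$ is an involution of trace $r-2$. For $n=2$, take
\[
(A_0,A_1,A_2,A_3)=(B^{-1},P,P^{-1}B,1).
\]
For $n=1$, let $A_1$ and $A_2$ be the permutation matrices of $x\mapsto1-x$ and $x\mapsto-x$ on $\Z/r$. Then $P=A_1A_2$ is a companion matrix, and we take $A_0=B^{-1}$ and $A_3=P^{-1}B$. Here $\tr A_2\geq1$ and $\tr A_3=r-2\geq2$. This proves the claim.

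These matrices define a local system on $C/\iota$ minus four points. Its pullback is $\iota$-equivariant and has monodromy $A_j^2$ around $w_j$. So it extends to $C\setminus D$, and for $j\geq n$ the involution acts on its fiber at $w_j$ by a conjugate of $A_j$. The monodromy at each $t_i$ has distinct eigenvalues. Hence a logarithmic extension is determined by its residual eigenvalues, and every logarithmic extension $F$ is $\iota$-equivariant.

Suppose that such an $F$ is stable. Then $H^*(\mathcal End\,F)=H^*(\OO_C)$, and $\iota$ acts by $1$ on $H^0$ and by $-1$ on $H^1$. The holomorphic Lefschetz formula gives
\[
2=\frac12\sum_{j=0}^3\tr\bigl(\iota\mid F|_{w_j}\bigr)^2 .
\]
The traces are integers, so this contradicts \eqref{eq:trace}.

Finally, take the extension with exponents $\nu$, and twist it by a holomorphic rank one connection so that its determinant is $(L,\zeta)$. It is irreducible because $\nu$ is non-special. It therefore defines the required point of $\Con$.
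\end{proof}

\end{document}
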